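\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\undim}{\underline\dim\,}
\DeclareMathOperator{\soc}{soc}

\title{Periodic trees and special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 05E10}
\keywords{$\tau$-tilting theory, $c$-vectors, simple-minded collections, string algebras, stability conditions}

\begin{document}

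\begin{abstract}
Igusa, Todorov and Weyman matched the cluster tilting objects of type $\widetilde A_{n-1}$ with trees invariant under a translation. We replace the translations by a group acting on a tree and obtain a bijection between marked periodic trees and support $\tau$-tilting pairs for every special biserial algebra. The edges of the tree give the $c$-vectors and the two-term simple-minded collection of the pair. Paths in the tree give its $g$-vectors.
\end{abstract}

\maketitle

\section*{Introduction}

This paper extends the correspondence between periodic trees and cluster tilting objects, found by Igusa, Todorov and Weyman \cite{ITW} for acyclic quivers of type $\widetilde A_{n-1}$, to all special biserial algebras. Support $\tau$-tilting pairs \cite{AIR} take the place of cluster tilting objects. Tree models are also known for quivers of type $A_n$ \cite{IO}, for quotients of the preprojective algebra of type $A_n$ \cite{BNP}, and for certain Nakayama algebras \cite{BD}. In all of these cases the quiver lies along a line or a circle. Here it may have loops, branch points and any number of cycles, with zero relations of any length and with commutativity relations. For example, all gentle algebras and all Brauer graph algebras are covered.

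Our trees are drawn on a \emph{frame} (Definition \ref{def:frame}). This is a tree $\Delta$, obtained by unrolling the quiver, together with a group $H$ of symmetries and a list of forbidden paths. In \cite{ITW}, $\Delta$ is the line of integers and $H=n\ZZ$. A \emph{periodic tree} is a second $H$-invariant tree on the vertices of $\Delta$ whose edges are signed strings. It is \emph{admissible} if it satisfies three combinatorial conditions (Definition \ref{def:admissible}). A commutativity relation may single out two orbits of edges, called a \emph{zigzag}, and a \emph{marking} chooses one orbit from each zigzag.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm1}
Let $A$ be a connected finite dimensional special biserial algebra over any field, and choose a frame for $A$. The support $\tau$-tilting pairs of $A$ are in bijection with the marked admissible periodic trees on this frame. If $A$ is a string algebra, there is nothing to mark.
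\end{introthm}

Frames always exist (Proposition \ref{prop:frames exist}). For $A=\kk\widetilde A_{n-1}^\varepsilon$ we recover the trees and the bijection of \cite{ITW} (Corollary \ref{cor:ITW}). In general, the tree displays the invariants of the pair as follows.

\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:g}]\label{thm2}
Over a string algebra, a set of string modules and shifted string modules is a two-term simple-minded collection if and only if its lifts to the frame are the edges of an admissible periodic tree. Every two-term simple-minded collection arises in this way. The edge vectors are the $c$-vectors of the corresponding pair, and the coordinates of its $g$-vectors count edges along monotone paths in the tree.

Over a special biserial algebra, the collection of a marked tree is obtained by replacing the module of each marked edge with a projective-injective module.
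\end{introthm}

The proof compares two decompositions of $\RR^n$. A stability condition is the same as an equivariant height function on $\Delta$, up to a constant. The height functions which increase along the edges of a periodic tree $\cT$ form a simplicial cone $\cR(\cT)$, and we show that the cones of admissible trees are the stability chambers of the string algebra. This strategy, the idea of a separation lemma, and the flattening of edges to obtain summands all come from \cite{ITW}. Two steps of that paper have to be replaced. Its trees are built by an induction which depends on there being a single infinite path. Its $c$-vectors are identified by mutation, which need not be transitive for our algebras (see \cite{Ter,As3}). We construct the tree directly from the horizontal trajectories of a height function, stopping a trajectory where a relation blocks it. This is a combinatorial version, with relations added, of the horizontal strip decompositions in \cite{BS,HKK}.

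The closest earlier result is that of Barnard, Novelli and Pilaud \cite{BNP} in finite type $A$. There each edge of a tree gives a mandatory arc, and each pair of parents or children gives a forbidden arc. Our admissibility conditions are modelled on this idea. Frames are unrolled versions of the surface models for string algebras \cite{BCS}, and the marking of zigzags makes explicit, for these algebras, the rejection of projective-injective modules studied in \cite{Ad}.

Support $\tau$-tilting pairs over string algebras have already been classified by their summands, as maximal sets of compatible strings or curves \cite{EJR,BCS}; see also \cite{PPP}. The trees describe the dual side, namely the walls of each chamber and the bricks on them. On this side pairwise conditions do not suffice in general \cite{HI}. Besides the tree models above, descriptions are known for preprojective algebras of type $A$ \cite{Miz} and for gentle algebras \cite{Ch}. We know of none for arbitrary string or special biserial algebras. We do not extend the explicit mutation rule of \cite{ITW}.

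The paper is arranged as follows. Section \ref{sec1} is purely combinatorial. Subsections \ref{ss:frames} and \ref{ss:trees} define frames and periodic trees. Subsection \ref{ss:monotone} shows that a height function is compatible with at most one admissible tree, and subsection \ref{ss:existence} constructs this tree. Section \ref{sec2} brings in representations. After translating stability into heights in subsection \ref{ss:stability} and treating commutativity relations in subsection \ref{ss:zigzags}, we prove Theorems \ref{thm1} and \ref{thm2} in subsection \ref{ss:main}. Section \ref{sec3} specializes to the line and works out an example.

\section{Periodic trees}\label{sec1}

In this section we define admissible periodic trees and prove that their cones are the chambers of generic height functions. No algebra appears until Section \ref{sec2}.

\subsection{Frames and height functions}\label{ss:frames}

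We begin with the structure which replaces the integers and the sign function of \cite{ITW}.

\begin{defn}\label{def:frame}
A \emph{frame} consists of the following data.
\begin{enumerate}
\item A tree $\Delta$ with vertex set $V$, possibly of infinite valence. Its edges are called \emph{segments}. Each segment is directed from its \emph{left end} to its \emph{right end}.
\item At each $x\in V$, two perfect matchings between the segments ending at $x$ and the segments starting at $x$. The pairs in the first are the \emph{upper corners} at $x$ and the pairs in the second are the \emph{lower corners}. An upper and a lower corner count as different even if they have the same segments.
\item A group $H$ acting on $\Delta$ and a homomorphism $\omega:H\to\{\pm1\}$. If $\omega(h)=1$, then $h$ preserves the directions and both kinds of corners. If $\omega(h)=-1$, then $h$ reverses all directions and interchanges upper and lower corners. The action on the set of segments is free, with finitely many orbits $1,\dots,n$.
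\item An $H$-invariant set of runs, called \emph{forbidden}.
\end{enumerate}
Here an \emph{arc} is a directed path in $\Delta$ with at least one segment, together with a choice, at each interior vertex $x$, of a corner consisting of its two segments at $x$. The arc \emph{passes over} $x$ if this corner is upper and \emph{passes under} $x$ if it is lower. A \emph{run} is an arc which has at least one corner and whose corners are all of the same kind. An arc is \emph{allowed} if none of its subarcs is a forbidden run.
\end{defn}

\begin{eg}\label{eg:line}
Let $\Delta$ be the line with vertices $p_i$, $i\in\ZZ$, and segments $p_{i-1}\to p_i$. There is one upper and one lower corner at each vertex. We may take $H=n\ZZ$, acting by translation with $\omega=1$. We may also take the infinite dihedral group generated by $p_i\mapsto p_{-i}$ and $p_i\mapsto p_{2n-i}$, with $\omega=-1$ on both generators.
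\end{eg}

Fix a frame. A \emph{height function} is a map $\psi:V\to\RR$ such that $\psi\circ h-\omega(h)\psi$ is constant for each $h\in H$. Equivalently, the increment of $\psi$ from the left end to the right end of a segment depends only on the orbit $i$ of the segment. Call this increment $\theta_i$. Since $\Delta$ is a tree, every $\theta\in\RR^n$ comes from a height function, unique up to a constant. We use $\psi$ and $\theta$ interchangeably. If $\alpha$ is an arc from $u$ to $w$ and $\beta(\alpha)\in\ZZ^n$ counts its segments in each orbit, then
\[
\psi(w)-\psi(u)=\theta\cdot\beta(\alpha).
\]
Each statement below has a \emph{dual}, obtained by negating heights and interchanging upper and lower corners.

\begin{defn}
Let $\psi$ be a height function.
\begin{enumerate}
\item An arc is \emph{taut} if every vertex it passes over is strictly lower than both endpoints, and every vertex it passes under is strictly higher than both.
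\item An arc is \emph{level} if its endpoints have the same height $y$, the vertices it passes over have height $\le y$, and those it passes under have height $\ge y$.
\item The function $\psi$ is \emph{generic} if no allowed arc is level.
\item An upper corner at $x$ is \emph{blocked} if it is a corner of a forbidden run whose interior vertices all have height $\le\psi(x)$. Blocked lower corners are defined dually.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:run}
Suppose that an arc $\alpha$ has a blocked upper corner at $x$, and that its endpoints and all vertices it passes under are strictly higher than $x$. Then $\alpha$ is not allowed. In particular, an allowed taut arc has no blocked corners.
\end{lem}

\begin{proof}
Let $\rho$ be a forbidden run blocking the corner. Follow $\alpha$ and $\rho$ away from $x$ in either direction. Suppose they reach an interior vertex $x'$ of $\rho$ along the same segment. Since $\psi(x')\le\psi(x)$, the arc $\alpha$ does not end at $x'$ and passes over it. The segment lies in only one upper corner at $x'$, so $\alpha$ and $\rho$ continue together. Thus $\rho$ is a subarc of $\alpha$. The last assertion follows from this and its dual.
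\end{proof}

\subsection{Periodic trees}\label{ss:trees}

We now define the trees and their cones.

\begin{defn}
A \emph{periodic tree} is an $H$-invariant set of allowed arcs $\ell$, with $H$-invariant signs $\delta_\ell=\pm1$, such that joining the endpoints of each arc gives a tree $\cT$ with vertex set $V$. These arcs are the \emph{edges} of $\cT$. If $\delta_\ell=1$, the left endpoint of $\ell$ is its \emph{bottom} and the right endpoint is its \emph{top}. If $\delta_\ell=-1$, these roles are reversed. We view $\cT$ as the Hasse diagram of a partial order $<$ on $V$.

The \emph{edge vector} of $\ell$ is $\gamma_\ell=\delta_\ell\beta(\ell)$, and
\[
\cR(\cT)=\{\theta\in\RR^n:\theta\cdot\gamma_\ell>0\text{ for every edge }\ell\}
\]
is the set of height functions which are strictly increasing for $<$.
\end{defn}

\begin{prop}\label{prop:basis}
A periodic tree has $n$ orbits of edges, and their edge vectors form a basis of $\ZZ^n$. So $\cR(\cT)$ is a nonempty open simplicial cone.
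\end{prop}

\begin{proof}
Choose integers $t_\ell$ which are constant on orbits of edges. As $\cT$ is a tree, there is a function $\psi:V\to\ZZ$, unique up to a constant, which increases by $t_\ell$ from the bottom to the top of each $\ell$. For $h\in H$, the function $\omega(h)\psi\circ h$ has the same increments, so $\psi$ is a height function. Hence $\theta\mapsto(\theta\cdot\gamma_\ell)_\ell$ is an isomorphism from $\ZZ^n$ onto the group of integer functions on the set of orbits.
\end{proof}

We write $g_\ell$ for the basis dual to the $\gamma_\ell$. As a height function, $g_\ell$ rises by $1$ along the translates of $\ell$ and is flat along all other edges.

Let $x$ be an endpoint of an edge $\ell$ and let $e$ be the segment of $\ell$ at $x$. Let $c$ be the upper corner at $x$ containing $e$ if $x$ is the bottom of $\ell$, and the lower corner at $x$ containing $e$ if $x$ is the top. We say that $\ell$ \emph{exits $x$ through $c$ along $e$}.

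\begin{defn}\label{def:admissible}
A periodic tree is \emph{admissible} if the following hold.
\begin{enumerate}
\item[T1.] Two edges which exit a vertex through the same corner do so along different segments.
\item[T2.] The arc formed by joining two such edges at that corner is not allowed.
\item[T3.] Suppose that an edge $\ell$ has a corner $c$ at an interior vertex $x$. Then $x$ is less than both endpoints of $\ell$ if $c$ is upper, and greater than both if $c$ is lower. The first edge of the path in $\cT$ from $x$ to $\ell$ exits $x$ through $c$.
\end{enumerate}
\end{defn}

By T3, every edge is taut for every $\psi\in\cR(\cT)$.

\begin{lem}\label{lem:T2}
Let $\cT$ be a periodic tree satisfying T1 and T3, and let $\psi\in\cR(\cT)$. Two edges which exit $x$ through the same corner $c$ satisfy T2 if and only if $c$ is blocked.
\end{lem}

\begin{proof}
By duality assume that $c$ is upper, so that $x$ is the bottom of both edges. Since both edges are allowed, a forbidden run in the joined arc has $c$ as a corner. Its other interior vertices are passed over by one of the two edges, so they are lower than $x$. Thus $c$ is blocked. The converse is Lemma \ref{lem:run}, applied to the joined arc.
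\end{proof}

\subsection{Monotone paths}\label{ss:monotone}

In this subsection $\cT$ is admissible and $\psi\in\cR(\cT)$. For a segment $e$ at a vertex $x$, let $B_x(e)$ be the vertex set of the component of $\Delta-x$ into which $e$ leads.

\begin{lem}[Separation]\label{lem:separation}
Suppose that $\ell$ exits $x$ through $c=\{e,e'\}$ along $e$. Let $K$ be the component of $\cT-x$ containing the other endpoint of $\ell$. Then the vertices of $K$ lie in $B_x(e)\cup B_x(e')$. If $c$ is blocked, they lie in $B_x(e)$.
\end{lem}

\begin{proof}
The other endpoint of $\ell$ lies in $B_x(e)$. Suppose that an edge $\ell'$ of $K$ joins different components of $\Delta-x$. Then it has a corner at $x$. The path in $\cT$ from $x$ to $\ell'$ starts with $\ell$, so this corner is $c$ by T3. Hence $\ell'$ joins $B_x(e)$ to $B_x(e')$. If $c$ is blocked, there is no such $\ell'$ by Lemma \ref{lem:run}. Since $K$ is connected, both statements follow.
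\end{proof}

\begin{thm}\label{thm:monotone}
Let $\alpha$ be an allowed arc which is taut for $\psi$. Then the path in $\cT$ between the endpoints $u,w$ of $\alpha$ is monotone.
\end{thm}

\begin{proof}
Suppose that the path has a local minimum at an interior vertex $x$. Its two edges at $x$ exit through upper corners $c_1,c_2$. We claim that $\alpha$ passes under $x$.

\emph{Case 1:} $c_1\ne c_2$. These corners have no common segment. By Lemma \ref{lem:separation}, $u$ and $w$ lie in different components of $\Delta-x$, and $\alpha$ goes through $x$ using one segment from each of $c_1,c_2$. These two segments do not form an upper corner.

\emph{Case 2:} $c_1=c_2=\{e,e'\}$. This corner is blocked by Lemma \ref{lem:T2}. By T1 and Lemma \ref{lem:separation}, one of $u,w$ lies in $B_x(e)$ and the other in $B_x(e')$. So $\alpha$ goes through $x$ using $e$ and $e'$. It cannot use the blocked corner, by Lemma \ref{lem:run}.

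This proves the claim. Since $\alpha$ is taut, every interior local minimum of the path is strictly higher than both $u$ and $w$. Dually, every interior local maximum is strictly lower than both. If there were an interior local minimum, the highest vertex of the path would be an interior local maximum higher than $u$ and $w$, which is impossible. Dually there is no interior local maximum.
\end{proof}

\begin{cor}\label{cor:unique}
Every $\psi\in\cR(\cT)$ is generic, and it lies in the cone of no other admissible tree.
\end{cor}

\begin{proof}
A shortest allowed level arc has no interior vertex at the height of its endpoints, so it is taut. Its endpoints are then comparable by Theorem \ref{thm:monotone}. This is impossible because they have equal height.

Suppose that $\psi\in\cR(\cT')$ for an admissible tree $\cT'$. Each edge of either tree is taut, so its endpoints are comparable in the other tree, in the order given by $\psi$. Thus the two partial orders agree, and so do their Hasse diagrams. Finally, a taut arc is determined by its endpoints and $\psi$. So $\cT=\cT'$.
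\end{proof}

\subsection{Periodic trees corresponding to height functions}\label{ss:existence}

Let $\psi$ be a generic height function with integer values. We construct the admissible tree whose cone contains $\psi$.

For a segment $e$ and $y\in\ZZ+\frac12$, the \emph{trajectory} $L(e,y)$ is the possibly infinite arc obtained by extending $e$ in both directions according to the following rule. On arriving at a vertex $x$ along a segment $f$, consider the upper corner at $x$ containing $f$ if $\psi(x)<y$, and the lower one if $\psi(x)>y$. Stop at $x$ if this corner is blocked, and otherwise continue through it. The rule is reversible, so $L(f,y)=L(e,y)$ for every segment $f$ of $L(e,y)$.

Every forbidden run has a blocked corner, at a highest or a lowest interior vertex. Hence the finite subarcs of a trajectory are allowed. Consider the vertices of $L(e,y)$ of height less than $y$, including endpoints. If there are any, exactly one is highest: the heights are integers, and two highest vertices would bound an allowed level arc. Call this vertex $a(e,y)$. Dually, let $b(e,y)$ be the lowest vertex of $L(e,y)$ of height greater than $y$. When both exist, the subarc $\ell(e,y)$ between them is taut. We give it the sign for which $a(e,y)$ is the bottom. Let $\cT(\psi)$ be the set of all the signed arcs $\ell(e,y)$.

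\begin{thm}\label{thm:existence}
$\cT(\psi)$ is an admissible periodic tree and $\psi\in\cR(\cT(\psi))$.
\end{thm}

\begin{proof}
Write $\cT=\cT(\psi)$. The construction is $H$-equivariant, and $\psi$ increases along each edge. It remains to show that $\cT$ is a tree and satisfies T1--T3.

\smallskip
\emph{Claim 1:} $\cT$ is connected.

Fix a segment $e$ and an integer $k$. The rules for $L(e,k-\frac12)$ and $L(e,k+\frac12)$ differ only at vertices of height $k$. So there are two possibilities. Either the two trajectories coincide and have no vertex of height $k$, or they have a common vertex $x$ of height $k$. In the second case
\[
x=b(e,k-\tfrac12)=a(e,k+\tfrac12),
\]
and we call $x$ \emph{visible} from $e$. There is at most one visible vertex at each height. Between the heights of two consecutive visible vertices the trajectory $L(e,y)$ does not change, and $\ell(e,y)$ joins these two vertices. Thus the visible vertices form a monotone path $\pi(e)$ in $\cT$. Both ends of $e$ lie on every $L(e,y)$, so they lie on $\pi(e)$. As $\Delta$ is connected, so is $\cT$.

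\smallskip
For the remaining claims, let $\ell$ be an edge with bottom $a$ and top $b$, cut from a trajectory $L$. Let $x_0,\dots,x_m$ be the vertices and $e_1,\dots,e_m$ the segments of $\ell$, from left to right. No vertex of $L$ has height strictly between $\psi(a)$ and $\psi(b)$. So the alternative in Claim 1 gives
\begin{equation}\label{eq:strip}
L(e_j,y)=L,\qquad \ell(e_j,y)=\ell\qquad\text{for }1\le j\le m,\ \ \psi(a)<y<\psi(b).
\end{equation}
In particular, $\ell$ is an edge of every $\pi(e_j)$.

Suppose that $\ell$ passes over $x_j$, through the corner $c$. Since $c$ is not blocked, $L(e_j,y)=L(e_{j+1},y)$ for all $y>\psi(x_j)$. Hence $\pi(e_j)$ and $\pi(e_{j+1})$ agree from $x_j$ up to $b$. The first edge of this common part is $\ell(e_j,\psi(x_j)+\frac12)$. It is cut from a trajectory which uses $c$, so it exits $x_j$ through $c$. Dually, if $\ell$ passes under $x_j$, the two paths agree from $x_j$ down to $a$, and they exit $x_j$ through the corner used by $\ell$.

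\smallskip
\emph{Claim 2:} $\cT$ has no cycles.

Orient edges and segments from left to right. Define maps on integral $1$-chains
\[
\Psi:C_1(\cT)\to C_1(\Delta),\qquad \Phi:C_1(\Delta)\to C_1(\cT)
\]
as follows. The chain $\Psi(\ell)$ is $e_1+\dots+e_m$, and $\Phi(e)$ is the part of $\pi(e)$ leading from the left end of $e$ to its right end. Let $z_j$ be the chain from $x_j$ to $a$ along $\pi(e_j)$ or $\pi(e_{j+1})$. We have just seen that these two choices agree for $0<j<m$. Therefore
\[
\Phi\Psi(\ell)=\sum_{j=1}^m(z_{j-1}-z_j)=z_0-z_m=\ell .
\]
So $\Psi$ is injective. It takes cycles to cycles, and the tree $\Delta$ has no nonzero cycles. This proves the claim.

\smallskip
\emph{Claim 3:} $\cT$ is admissible.

Now that $\cT$ is a tree, the paragraph before Claim 2 proves T3. By \eqref{eq:strip}, an edge with bottom $x$ which exits along $e$ must be $\ell(e,\psi(x)+\frac12)$. Together with its dual, this gives T1. If an upper corner $\{e,e'\}$ at $x$ is not blocked, then $L(e,\psi(x)+\frac12)=L(e',\psi(x)+\frac12)$, so at most one edge exits through it. The same holds for lower corners. Thus T2 follows from Lemma \ref{lem:T2}.
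\end{proof}

\begin{cor}\label{cor:chambers}
The map $\cT\mapsto\cR(\cT)$ is a bijection from the admissible periodic trees to the connected components of the interior of the set of generic $\theta\in\RR^n$. On the facet $\theta\cdot\gamma_\ell=0$ of $\overline{\cR(\cT)}$, the edge $\ell$ is level.
\end{cor}

\begin{proof}
The second statement follows from T3 by continuity. So no boundary point of the open convex cone $\cR(\cT)$ is generic. All points of $\cR(\cT)$ are generic by Corollary \ref{cor:unique}, so it is a component. The same corollary gives injectivity. Every component is an open cone, so it contains an integer point. Theorem \ref{thm:existence} then gives surjectivity.
\end{proof}

\section{Edge vectors, stability and $\tau$-tilting pairs}\label{sec2}

We now attach a frame to each special biserial algebra, and identify the cones of Section \ref{sec1} with stability chambers. Throughout, $\kk$ is any field and modules are finite dimensional. Paths are composed from left to right.

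\subsection{Representations}\label{ss:representations}

An algebra $A=\kk Q/I$, with $I$ admissible, is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and if for each arrow $a$ there is at most one arrow $b$ with $ab\notin I$ and at most one arrow $b$ with $ba\notin I$. It is a \emph{string algebra} if, in addition, $I$ is generated by paths. We assume that $A$ is connected.

We use the following standard facts \cite{SW,WW,BR}. Let $\cP$ be the set of indecomposable projective-injective $A$-modules which are not uniserial, up to isomorphism. It is empty for a string algebra.
\begin{enumerate}
\item The quotient $\Lambda=A/\bigoplus_{P\in\cP}\soc P$ is a string algebra with quiver $Q$.
\item Every indecomposable $A$-module is a member of $\cP$, or is a string or band module over $\Lambda$.
\item The socle of $P\in\cP$ is spanned by either of two proportional paths $p,q$. They have different first arrows and different last arrows, and their proper subpaths are nonzero in $\Lambda$. Their proper initial subpaths, together with $p$, form a basis of $P$.
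\end{enumerate}

A frame determines a quiver as follows. Take the segments as vertices. For each corner $\{e,e'\}$, with $e$ on the left, draw an arrow $e'\to e$ if the corner is upper and $e\to e'$ if it is lower. The group $H$ acts freely on this quiver, and we pass to the quotient. Each run gives a path in the quotient quiver. The \emph{algebra of the frame} is its path algebra modulo the paths of forbidden runs and the paths of length two which do not come from runs.

\begin{defn}
A \emph{frame for $A$} is a frame whose quiver with relations, after deleting the arrows which are zero, is that of $\Lambda$, and in which every nontrivial path that is nonzero in $A$ comes from a run.
\end{defn}

\begin{prop}\label{prop:frames exist}
Every connected special biserial algebra has a frame.
\end{prop}

\begin{proof}
Give each vertex of $Q$ two \emph{sides}. The nonzero paths of length two through a vertex form a partial matching between its incoming and outgoing arrows. So, as in \cite{BR}, we can attach the arrows to sides in such a way that each side has at most one incoming and one outgoing arrow, and $ab\neq0$ in $A$ only if $a$ ends and $b$ starts on opposite sides. Add new arrows, declared to be zero, until every side has exactly one incoming and one outgoing arrow.

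Let $G$ be the connected graph whose vertices are the sides, with one edge for each arrow and one \emph{bar} joining the two sides of each vertex of $Q$. Let $H$ be the deck group of its universal cover $\widetilde G$. Color the vertices of the tree $\widetilde G$ ``left'' and ``right'' so that neighbors have different colors. Let $\omega$ record whether an element of $H$ preserves the colors.

Contract all lifted arrows to obtain a tree $\Delta$. Its segments are the lifted bars, directed from left to right. A lifted arrow joins the right side of a segment $e$ to the left side of a segment $e'$. Declare $\{e,e'\}$ to be an upper corner if the arrow points to $e$, and a lower corner if it points to $e'$. Each side lies in one corner of each kind, so we get two perfect matchings at each vertex. Finally, forbid the runs whose paths are zero in $\Lambda$. A path of length two comes from a run exactly when it changes sides at its middle vertex. So this is a frame for $A$.
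\end{proof}

From now on, fix any frame for $A$. At each end of a segment there is one incoming and one outgoing arrow, and their composite is zero. A string therefore enters and leaves each segment at opposite ends. By unique lifting of walks, strings of $\Lambda$ up to inversion correspond to $H$-orbits of allowed arcs. The string module $M(\alpha)$ has a basis indexed by the segments of $\alpha$, and $\undim M(\alpha)=\beta(\alpha)$. A lower corner of $\alpha$ sends a basis vector to the next one on the right. An upper corner sends it to the next one on the left.

\subsection{Stability conditions}\label{ss:stability}

Write $\theta(M)=\theta\cdot\undim M$. Following King \cite{Ki}, $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\le0$ for all submodules $U$. The \emph{wall} $D(M)$ of $M\ne0$ is the rational polyhedral cone of all such $\theta$. The \emph{chambers} are the components of the complement of the closure of the union of all walls.

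We take support $\tau$-tilting pairs $(M,P)$ to be basic, and consider them up to isomorphism. The \emph{summands} of the pair are the $n$ indecomposable summands of $M\oplus P[1]$. A module with minimal projective presentation $P^1\to P^0$ has \emph{$g$-vector} $[P^0]-[P^1]$, written in the basis of indecomposable projectives. The $g$-vector of $P[1]$ is $-[P]$. We need the following general results.

\begin{thm}\label{thm:known}
Let $A=\kk Q/I$ with $I$ admissible.
\begin{enumerate}
\item \cite[Theorem 5.1]{AIR} The $g$-vectors of the summands of a support $\tau$-tilting pair form a basis of $\ZZ^n$. The vectors of the dual basis are called its \emph{$c$-vectors}.
\item \cite{BST}, \cite[Theorem 1.4]{As2} Sending a pair to the open cone spanned by its $g$-vectors is a bijection from support $\tau$-tilting pairs to chambers.
\item \cite{BST,Yu,KY,As1} The modules which are semistable at a relative interior point of a facet of this cone are the iterated extensions of a single brick. These $n$ bricks, shifted by $[1]$ when the corresponding $c$-vector is negative, form a two-term simple-minded collection. Every two-term simple-minded collection comes from exactly one pair.
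\end{enumerate}
\end{thm}

The next two lemmas describe the walls of $\Lambda$ in terms of heights.

\begin{lem}\label{lem:level}
If an allowed arc $\alpha$ is level, then $M=M(\alpha)$ is semistable.
\end{lem}

\begin{proof}
Clearly $\theta(M)=0$. Suppose first that $\omega$ is trivial, so that each arrow comes from corners of only one kind. Normalize $\psi$ so that the endpoints of $\alpha$ have height $0$. Let $M^R_t$ be the span of the basis vectors whose segments have their right end at height $t$. For a submodule $U$, let $U^R_t$ be the projection of $U\cap\bigoplus_{s\le t}M^R_s$ to $M^R_t$. Define $M^L_t$ and $U^L_t$ in the same way using left ends. At vertex $i$ of the quiver, the two gradings of $M$ differ by the shift $\theta_i$. Hence
\[
\theta(U)=\sum_t t\,(\dim U^R_t-\dim U^L_t).
\]
The sum of the lower arrows preserves $U$ and maps $M^R_s$ to $M^L_s$ for every $s$. It is injective on $M^R_t$ for $t>0$, because $\alpha$ passes under each of its vertices of positive height. So $\dim U^R_t\le\dim U^L_t$ for $t>0$. The sum of the upper arrows similarly gives $\dim U^L_t\le\dim U^R_t$ for $t<0$. Thus $\theta(U)\le0$.

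If $\omega(h)=-1$ for some $h$, replace $H$ by $\ker\omega$. This replaces the quiver by a double cover. The module $M$ pulls back to $M(\alpha)\oplus M(h\alpha)$, which is semistable by the first case. Pullback takes submodules to submodules and doubles the value of $\theta$. So $M$ is semistable.
\end{proof}

\begin{lem}\label{lem:generic}
A vector $\theta$ is generic if and only if it lies on no wall of $\Lambda$.
\end{lem}

\begin{proof}
One direction is Lemma \ref{lem:level}. For the other, suppose that some nonzero $\Lambda$-module is semistable. Then so is an indecomposable summand $M$.

\emph{Case 1:} $M=M(\alpha)$ for an arc from $u$ to $w$. Then $\psi(u)=\psi(w)$. If $\alpha$ passes over $x$, the segments from $u$ to $x$ span a submodule, so $\psi(x)\le\psi(u)$. If it passes under $x$, the segments from $x$ to $w$ span a submodule, so $\psi(x)\ge\psi(w)$. Hence $\alpha$ is level.

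\emph{Case 2:} $M$ is a band module. The band lifts to a doubly infinite arc whose finite subarcs are allowed. It has corners of both kinds, since $\Lambda$ is finite dimensional. Some $h\in H$ shifts it by one period. Then $\omega(h)=1$, and $\theta(M)=0$ gives $\psi\circ h=\psi$. Suppose that the arc passes under $b$ and, less than one period later, over $a$. The spaces attached to the segments from $b$ to $a$ form a submodule, so $\psi(a)\le\psi(b)$. By periodicity, this holds for every vertex $a$ passed over and every vertex $b$ passed under. Choose $a$ as high as possible. Then the subarc from $a$ to $ha$ is level.
\end{proof}

By Corollary \ref{cor:chambers}, the cones $\cR(\cT)$ of the admissible trees are therefore exactly the chambers of $\Lambda$.

\subsection{Zigzags}\label{ss:zigzags}

To pass from $\Lambda$ to $A$, we determine how the walls $D(P)$, $P\in\cP$, cut these cones.

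Fix $P\in\cP$ and a segment $e$ lying over the top vertex of $P$. Name the two paths of $P$ so that $q$ starts at the right end of $e$ and $p$ starts at the left end. From $e$, lift the walk which follows $q$, then $p$ backwards, then $q$ again. The result is an arc made of a forbidden lower run, a forbidden upper run, and the translate of the first run by some $h\in H$ with $\omega(h)=1$. Let $V_q$, $V_p$ and $hV_q$ be the sets of interior vertices of these three runs.

For $b\in V_q$ and $a\in V_p$, the subarcs $[b,a]$ and $[a,hb]$ are allowed, because their runs give proper subpaths of $p$ and $q$. The basis of $P$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\to M([b,a])\to P\to M([a,hb])\to0 .
\end{equation}
In particular, $\psi\circ h-\psi=\theta(P)$.

\begin{defn}
Let $\cT$ be admissible. Suppose that, for some $b\in V_q$ and $a\in V_p$, the arc $\ell_-=[b,a]$ is a negative edge of $\cT$ and $\ell_+=[a,hb]$ is a positive edge. Then the orbits of $\ell_-$ and $\ell_+$ form a \emph{zigzag of type $P$}, and each is the \emph{partner} of the other. A \emph{marking} of $\cT$ is a choice of one orbit in each zigzag.
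\end{defn}

\begin{lem}\label{lem:disjoint}
For a zigzag of type $P$ we have $\undim P=\gamma_{\ell_+}-\gamma_{\ell_-}$. An orbit of edges lies in at most one zigzag.
\end{lem}

\begin{proof}
The formula follows from \eqref{eq:ses}. The module $P$ is the projective cover of $M(\ell_+)$ and the injective envelope of $M(\ell_-)$. So either signed edge determines $P$. The formula then determines its partner, by Proposition \ref{prop:basis}.
\end{proof}

\begin{prop}\label{prop:zigzag}
The wall $D(P)$ meets $\cR(\cT)$ if and only if $\cT$ has a zigzag of type $P$. In that case
\[
D(P)\cap\cR(\cT)=\{\theta\in\cR(\cT):\theta\cdot\gamma_{\ell_+}=\theta\cdot\gamma_{\ell_-}\}.
\]
\end{prop}

\begin{proof}
Suppose that the intersection is nonempty. Since $D(P)$ is a rational cone and $\cR(\cT)$ is an open cone, it contains an integer height function $\psi$. By Corollary \ref{cor:unique} and Theorem \ref{thm:existence}, $\psi$ is generic and $\cT=\cT(\psi)$. Semistability and \eqref{eq:ses} give $\psi\circ h=\psi$, and $\psi(a)\le\psi(b)$ for all $a\in V_p$ and $b\in V_q$.

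Choose $a$ highest in $V_p$ and $b$ lowest in $V_q$. These choices are unique and $\psi(a)<\psi(b)$, since any tie would give an allowed level arc. So $[b,a]$ and $[a,hb]$ are taut, and they have no blocked corners by Lemma \ref{lem:run}. On the other hand, the three forbidden runs block their own corners at $b$, $a$ and $hb$. Hence $[b,a]$ and $[a,hb]$ are entire trajectories at height $\psi(a)+\frac12$. They are edges of $\cT(\psi)$ with bottom $a$, so they form a zigzag.

Conversely, suppose that $\cT$ has a zigzag of type $P$. Take $\theta\in\cR(\cT)$ satisfying the displayed equation; such $\theta$ exist by Proposition \ref{prop:basis}. By Lemma \ref{lem:disjoint} the equation says that $\theta(P)=0$, that is, $\psi\circ h=\psi$. By T3, $a$ is highest in $V_p$ and $b$ is lowest in $V_q$. Normalize $\psi$ so that $\psi(a)<0<\psi(b)$. The segments from $b$ to $hb$ index a basis of $P$. Up to nonzero scalars, the arrows act on it as in a string module, except that the lower corner at $hb$ sends the last vector to the first. We have $\psi(hb)=\psi(b)$, all lower corners occur at positive height, and all upper corners occur at negative height. So the proof of Lemma \ref{lem:level} applies to $P$. (If $\omega$ is nontrivial, $P$ pulls back to a sum of two modules of this form, since $\omega(h)=1$.) Thus $\theta\in D(P)$.
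\end{proof}

\subsection{The correspondence}\label{ss:main}

Let $\cT$ be a marked admissible tree. To each orbit of edges $\ell$ we attach a module $X_\ell$ and vectors $c_\ell,\widehat g_\ell$ by the following table. Here $\ell'$ is the partner of $\ell$ and $P$ is the type of their zigzag.
\[
\begin{array}{l|c|c|c}
 & X_\ell & c_\ell & \widehat g_\ell\\ \hline
\ell\text{ in no zigzag} & M(\ell) & \gamma_\ell & g_\ell\\
\ell\text{ marked} & P & \gamma_\ell-\gamma_{\ell'} & g_\ell\\
\ell'\text{ marked} & M(\ell) & \gamma_\ell & g_\ell+g_{\ell'}
\end{array}
\]
By Proposition \ref{prop:basis} and Lemma \ref{lem:disjoint}, the $c_\ell$ and the $\widehat g_\ell$ are dual bases of $\ZZ^n$, and $c_\ell=\delta_\ell\undim X_\ell$.

\begin{thm}\label{thm:main}
Let $A$ be a connected special biserial algebra with a chosen frame. There is a bijection from the marked admissible periodic trees to the support $\tau$-tilting pairs of $A$, under which:
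\begin{enumerate}
\item the $g$-vectors of the summands are the $\widehat g_\ell$;
\item the $c$-vectors are the $c_\ell$;
\item the two-term simple-minded collection consists of $X_\ell$ for the positive orbits and $X_\ell[1]$ for the negative orbits.
\end{enumerate}
\end{thm}

\begin{proof}
Summands of semistable modules are semistable. So the union of the walls of $A$ consists of the walls of $\Lambda$ and the finitely many closed cones $D(P)$, $P\in\cP$. By Corollary \ref{cor:chambers} and Lemma \ref{lem:generic}, the chambers of $A$ are therefore the components of the sets
\[
\cR(\cT)\setminus\bigcup_{P\in\cP}D(P),\qquad\cT\text{ admissible}.
\]
In the coordinates $t_\ell=\theta\cdot\gamma_\ell$, the cone $\cR(\cT)$ is the positive orthant. By Proposition \ref{prop:zigzag}, we remove from it one hyperplane $t_\ell=t_{\ell'}$ for each zigzag. These hyperplanes involve disjoint pairs of coordinates, by Lemma \ref{lem:disjoint}. So there is exactly one component for each marking, given by $t_\ell>t_{\ell'}$ for all marked $\ell$. This component is
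\[
\{\theta:\theta\cdot c_\ell>0\text{ for all }\ell\},
\]
the open cone spanned by the $\widehat g_\ell$. Theorem \ref{thm:known}(2) now gives the bijection.

Two bases of $\ZZ^n$ which span the same cone are equal. This proves (1), and (2) follows by duality. The module $X_\ell$ is semistable on the facet $\theta\cdot c_\ell=0$. For marked $\ell$ this follows from Proposition \ref{prop:zigzag}, and otherwise from Corollary \ref{cor:chambers} and Lemma \ref{lem:level}. By Theorem \ref{thm:known}(3), $X_\ell$ is an iterated extension of the brick of that facet. Its dimension vector $\pm c_\ell$ is primitive, so $X_\ell$ is that brick. This proves (3).
\end{proof}

The $g$-vectors can be read from the tree without inverting a matrix.

\begin{cor}\label{cor:g}
Let $e$ be a segment in orbit $i$. The path in $\cT$ from the left end of $e$ to its right end is monotone. The $i$th coordinate of $g_\ell$ is the number of translates of $\ell$ on this path, with sign $+$ if the path ascends and $-$ if it descends.
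\end{cor}

\begin{proof}
A single segment is allowed and taut, so Theorem \ref{thm:monotone} applies. The coordinate is the increment of the height function $g_\ell$ along $e$, which may be computed along the path.
\end{proof}

\section{Periodic trees on the line}\label{sec3}

In this section the frame is the line of Example \ref{eg:line}, with $H=n\ZZ$. We restate admissibility, recover the theorem of \cite{ITW}, and give an example with a zigzag.

\subsection{Admissibility on the line}

A run is determined by its kind and by the interval of indices of its interior vertices. So the forbidden runs are two $n$-periodic families of intervals: $\cF_+$ for the upper runs and $\cF_-$ for the lower runs. The finite dimensional algebras of these frames are the monomial quotients of the preprojective algebra of type $\widetilde A_{n-1}$ in which each arrow composes to zero with its reverse. They include all connected Nakayama algebras $\kk Q/I$.

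By T3, the corners of an edge are determined by the partial order. The last sentence of T3 is automatic, since each vertex has only one corner of each kind. So an admissible tree is an $n$-periodic directed tree on $\{p_i\}$ with the following properties.
\begin{enumerate}
\item[L1.] Each vertex has at most one parent and at most one child on each side.
\item[L2.] If $p_k$ has parents $p_i,p_j$ with $i<k<j$, then $\{l:i<l<j,\ p_l\le p_k\}$ contains a member of $\cF_+$. The dual holds for two children and $\cF_-$.
\item[L3.] If $(p_i,p_j)$ is an edge, each $p_k$ with $i<k<j$ is less than both endpoints or greater than both. The set of indices of the first kind contains no member of $\cF_+$. The set of indices of the second kind contains no member of $\cF_-$.
\end{enumerate}
If both corners at $p_0$ are forbidden, the tree is a chain of copies of a finite tree on $p_0,\dots,p_n$. This is the setting of \cite{BNP}.

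The translations act freely on $\cT$, so they preserve a unique doubly infinite path. Traverse it in the direction from $p_i$ to $p_{i+n}$.

\begin{prop}\label{prop:position}
The sum of the coordinates of $g_\ell$ is $1$ if the infinite path ascends along $\ell$, is $-1$ if it descends along $\ell$, and is $0$ if $\ell$ is not on the path.
\end{prop}

\begin{proof}
The sum is the increment of the height function $g_\ell$ from $p_i$ to $p_{i+n}$. Take $p_i$ on the infinite path. One period of this path contains at most one translate of $\ell$.
\end{proof}

\begin{cor}\label{cor:ITW}
Let $\varepsilon$ be a surjective $n$-periodic sign function. Let $\cF_+$ consist of the $\{k\}$ with $\varepsilon_k=-$, and $\cF_-$ of the $\{k\}$ with $\varepsilon_k=+$. Then the admissible trees are the $n$-periodic trees of \cite{ITW}, and Theorem \ref{thm:main} gives their bijection with the cluster tilting objects of $\widetilde A_{n-1}^\varepsilon$.
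\end{cor}

\begin{proof}
The algebra of the frame is $\kk\widetilde A_{n-1}^\varepsilon$. Its support $\tau$-tilting pairs are its cluster tilting objects \cite{AIR}. Condition L1 is the first of the four axioms in \cite[\S1.2]{ITW}. Condition L3 says that $p_k$ lies below both endpoints if $\varepsilon_k=+$, and above both if $\varepsilon_k=-$. This implies their fourth axiom, and it is derived from their axioms in \cite[\S1.2]{ITW}. Given L3, condition L2 says that two parents force $\varepsilon_k=-$ and two children force $\varepsilon_k=+$. These are their second and third axioms. Finally, the $g$-vector of a summand $M_i$ is $E_\varepsilon^t\undim M_i$, where $E_\varepsilon$ is the Euler matrix. So both bijections are defined by the same equality of cones.
\end{proof}

In this case, Proposition \ref{prop:position} is the criterion of \cite{ITW} for a summand to be preprojective, preinjective or shifted projective, or regular. The $c$-vectors of \cite{ITW} have the opposite sign to ours because the initial cluster there is $A[1]$.

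\subsection{Example}

Let $A$ be the commutative square with paths $q:1\to2\to3$ and $p:1\to4\to3$. Then $\cP=\{P_1\}$. The line with $n=4$ is a frame for $A$, where up to translation
\[
\cF_+=\big\{\{1\},\{2\},\{3,4\}\big\},\qquad \cF_-=\big\{\{3\},\{4\},\{1,2\}\big\}.
\]
Let $\cT$ consist of the translates of the positive edge $\ell_1=(p_3,p_6)$ and of the negative edges $\ell_2=(p_1,p_2)$, $\ell_3=(p_2,p_3)$, $\ell_4=(p_3,p_4)$. Condition L3 holds since $p_4<p_3<p_6<p_5$. The vertex $p_3$ has two parents, which L2 permits because $\{3,4\}\in\cF_+$. The vertex $p_6$ has two children, which L2 permits because $\{5,6\}\in\cF_-$. So $\cT$ is admissible. It would not be admissible for the same quiver without relations.

The path from $p_4$ to $p_5$ ascends along $\ell_4$, $\ell_1$ and a translate of $\ell_2$. The segments in the other three orbits are themselves edges. Corollary \ref{cor:g} gives
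\[
g_{\ell_1}=(1,0,0,0),\quad g_{\ell_2}=(1,-1,0,0),\quad g_{\ell_3}=(0,0,-1,0),\quad g_{\ell_4}=(1,0,0,-1).
\]
The edges $\ell_3,\ell_1$ form a zigzag, with $b=p_2$ and $a=p_3$. So $\cT$ gives two support $\tau$-tilting pairs. Both have the summands $P_1/P_2$, $P_1/P_4$ and $P_1/\soc P_1$, with $g$-vectors $g_{\ell_2}$, $g_{\ell_4}$ and $g_{\ell_1}+g_{\ell_3}$.
\begin{enumerate}
\item If $\ell_1$ is marked, the fourth summand is $P_1$. The simple-minded collection is $P_1$, $S_2[1]$, $S_3[1]$, $S_4[1]$.
\item If $\ell_3$ is marked, the fourth summand is $P_3[1]$. The simple-minded collection is $P_1/\soc P_1$, $S_2[1]$, $P_1[1]$, $S_4[1]$.
\end{enumerate}

\begin{thebibliography}{BNP}

\bibitem[Ad]{Ad} T. Adachi, \emph{The classification of $\tau$-tilting modules over Nakayama algebras}, J. Algebra 452 (2016).

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

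\bibitem[As1]{As1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).

\bibitem[As2]{As2} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021), 107615; arXiv:1905.02180.

\bibitem[As3]{As3} S. Asai, \emph{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.

\bibitem[BD]{BD} G. Barkley and C. Defant, \emph{The affine Tamari lattice}, arXiv:2502.07198.

\bibitem[BNP]{BNP} E. Barnard, J.-C. Novelli and V. Pilaud, \emph{Separating trees and simple congruences of the weak order}, arXiv:2503.15053.

\bibitem[BCS]{BCS} K. Baur and R. Coelho Sim\~oes, \emph{A geometric model for the module category of a string algebra}, arXiv:2403.07810.

\bibitem[BS]{BS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015).

\bibitem[BST]{BST} T. Br\"ustle, D. Smith and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

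\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem[Ch]{Ch} W. Chang, \emph{Geometric models for the algebraic hearts in the derived category of a gentle algebra}, preprint.

\bibitem[EJR]{EJR} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018); arXiv:1603.04293.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[HI]{HI} E. J. Hanson and K. Igusa, \emph{Pairwise compatibility for 2-simple minded collections}, arXiv:1904.03166.

\bibitem[IO]{IO} K. Igusa and J. Ostroff, \emph{Mixed cobinary trees}, J. Algebra Appl. 17 (2018).

\bibitem[ITW]{ITW} K. Igusa, G. Todorov and J. Weyman, \emph{Periodic trees and semi-invariants}, arXiv:1407.0619.

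\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KY]{KY} S. Koenig and D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).

\bibitem[Miz]{Miz} Y. Mizuno, \emph{Arc diagrams and 2-term simple-minded collections of preprojective algebras of type $A$}, arXiv:2010.04353.

\bibitem[PPP]{PPP} Y. Palu, V. Pilaud and P.-G. Plamondon, \emph{Non-kissing complexes and tau-tilting for gentle algebras}, arXiv:1707.07574.

\bibitem[SW]{SW} A. Skowro\'nski and J. Waschb\"usch, \emph{Representation-finite biserial algebras}, J. Reine Angew. Math. 345 (1983).

\bibitem[Ter]{Ter} H. U. Terland, \emph{Reduction techniques to identify connected components of mutation quivers}, arXiv:2109.11464.

\bibitem[WW]{WW} B. Wald and J. Waschb\"usch, \emph{Tame biserial algebras}, J. Algebra 95 (1985).

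\bibitem[Yu]{Yu} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018).

\end{thebibliography}

\end{document}
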